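# Fibre-preserving maps and the fixed point property of products of closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed, simply connected, smooth 12-manifold $M$ which has the fixed point property although $M\times M$ does not. The construction plays the vertical part of the fixed point locus of a fibre-preserving map against the horizontal part recorded by Dold's index. We also expand the Lefschetz polynomial of any selfmap of a product as a product over cyclic words. It follows that a closed simply connected manifold with the fixed point property keeps it under multiplication by every other such manifold if and only if its rational Hurewicz homomorphism vanishes in all odd degrees.

*Keywords:* fixed point property, Cartesian square, map over $B$, $\omega$-invariant, Dold's index, Lefschetz number.

## 1. Introduction and outline of results

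We study continuous maps
$$F=(F_1,F_2):M_1\times M_2\longrightarrow M_1\times M_2. \tag{1.1}$$
Manifolds are smooth, closed and simply connected unless we say otherwise. A space has the *fixed point property* (f.p.p.) if each of its selfmaps has a fixed point. By the theorems of Lefschetz and Wecken ([3], Chapter VIII), one of our manifolds has the f.p.p. precisely when all its selfmaps $f$ have Lefschetz number $L(f)\neq0$.

**Question 1.2.** If a closed manifold $M$ has the f.p.p., must $M\times M$ have it?

Kuratowski [12] asked in 1930 whether products of Peano continua inherit the f.p.p. Polyhedral counterexamples were found by Lopez [14], Fadell [6] and Bredon [2], and Husseini [10] gave counterexamples among manifolds; see Brown's survey [4]. The square of a *closed* manifold was left open. Kwasik and Sun [13] single out this problem and answer its analogue for symmetric squares in the negative. To our knowledge Question 1.2 itself has remained unanswered.

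We phrase our approach in the language of Gonçalves and Koschorke [7]. To a fibre-preserving selfmap over a base $B$ they attach the normal bordism class $\omega_B$ of its fixed point locus. They show that the projection of $\omega_B$ to $B$ is Dold's index [5], and that $\omega_B$ also carries "vertical" information which this index misses.

Now a map (1.1) consists of two fibre-preserving maps: $(F_1,pr_2)$ over $M_2$ and $(pr_1,F_2)$ over $M_1$. Its fixed point set is the intersection of their two loci. For the maps considered in section 2 this leads to a formula
$$L(F)=\ell_1\ell_2-v_1v_2. \tag{1.3}$$
The horizontal indices $\ell_i$ are Lefschetz numbers of selfmaps of $M_i$, so the f.p.p. keeps them away from zero. But they can be cancelled by the vertical indices $v_i$.

**Theorem 1.1.** *There is a closed, simply connected, smooth manifold $M$ of dimension $12$ such that $M$ has the f.p.p. and $M\times M$ admits a selfmap without fixed points.*

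The proof is given in section 6.

Next we determine when such a cancellation is possible. Deform $F$ so that it preserves base points, and let $f_{ij}:M_j\to M_i$ be the restriction of $F_i$ to the $j$-th axis. A word $w=i_1\dots i_n$ in the letters $1,2$, of length $|w|=n$, defines the selfmap
$$f_w:=f_{i_1i_2}\circ f_{i_2i_3}\circ\dots\circ f_{i_ni_1}\quad\text{of }M_{i_1}. \tag{1.4}$$
A word is *primitive* if it is not a power of a shorter word. Let $\mathcal W$ be the set of primitive words up to cyclic rotation. The *Lefschetz polynomial*
$$L_\lambda(f):=\sum_d(-\lambda)^d\operatorname{tr}\big(f^*|H^d(\,\cdot\,;\mathbb Q)\big) \tag{1.5}$$
of $f=f_w$ does not change when $w$ is rotated. Finally put
$$\operatorname{Odd}(M):=\{k\text{ odd}\mid \text{the Hurewicz map }\pi_k(M)\to H_k(M;\mathbb Q)\text{ is nonzero}\}. \tag{1.6}$$

**Theorem 1.2.** *Let $F$ be any map as in (1.1).*

*(i) In $\mathbb Q[[\lambda]]$ we have $\;L_\lambda(F)=\prod_{w\in\mathcal W}L_{\lambda^{|w|}}(f_w)$.*

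*(ii) If $\operatorname{Odd}(M_1)\cap\operatorname{Odd}(M_2)=\emptyset$, then all but finitely many factors equal $1$, and*
$$L(F)=\prod_{w\in\mathcal W}L(f_w).$$
*In particular, $M_1\times M_2$ then has the f.p.p. whenever $M_1$ and $M_2$ do.*

This is proved in sections 3 and 4. In section 5 we show that the hypothesis in (ii) is sharp in the following sense.

**Theorem 1.3.** *Let $N$ be a closed simply connected manifold with the f.p.p. The following are equivalent:*

*(a) $N\times M$ has the f.p.p. for every closed simply connected manifold $M$ with the f.p.p.;*

*(b) $\operatorname{Odd}(N)=\emptyset$.*

**Special case 1.7 (even cohomology).** If $N$ has the f.p.p. and $H^{odd}(N;\mathbb Q)=0$, then (a) holds, and all powers of $N$ have the f.p.p. Nothing needs to be known about the ring structure.

**Special case 1.8 (low dimensions).** Condition (a) holds for every $N$ with the f.p.p. of dimension at most $7$. It fails for $N=SU(3)\,\#\,\mathbb CP^4$, which has the f.p.p. and dimension $8$ (see section 5).

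**Example 1.9.** The manifold of Theorem 1.1 is $M=E\,\#\,\mathbb HP^3$, where $E$ is a bundle of groups $SU(3)$ over $\mathbb CP^2$. Its cohomology is $H^*(E)=\mathbb Z[u]/(u^3)\otimes\Lambda(x,y)$ with $|u|=2$, $|x|=3$, $|y|=5$.

A selfmap of $E$ of degree zero must kill $u$, or else kill $x$ or $y$ modulo decomposables. In the first case its Lefschetz number is nonzero for a reason at the prime $3$, and in the second case for a reason at the prime $2$. On $M\times M$ we can use one type of map on each factor, and then neither reason applies.

*Remark 1.10.* By 1.8, the least dimension of a simply connected counterexample to Question 1.2 is $8$, $10$ or $12$. We do not decide which. We also make no claim about Theorem 1.3 for nontrivial fundamental groups.

## 2. The horizontal and the vertical index

Let $k$ be odd and let $\iota\in H^k(S^k)$ be a generator. Given maps
$$\phi:S^k\times M\to M,\qquad q:M\to S^k,$$
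define selfmaps of $M$ by $f(z)=\phi(*,z)$ and $f_q(z)=\phi(q(z),z)$.

**Definition 2.1.** The *horizontal index* of $\phi$ is $\ell:=L(f)$. Its *vertical index* with respect to $q$ is $v:=L(f_q)-L(f)$.

These numbers are two components of the invariant of [7]. Indeed, $(s,z)\mapsto(s,\phi(s,z))$ is a map over $B=S^k$. After an approximation its fixed point locus is a closed oriented $k$-manifold $C\subset S^k\times M$ which represents $\omega_B$. The fixed points of $f$ and of $f_q$ correspond to the intersections of $C$ with the graphs of the constant map and of $q$. So, up to sign, $\ell$ is the degree of the projection $C\to S^k$, which is the rational part of Dold's index, and $v$ is the degree of $C\to M\xrightarrow{q}S^k$.

We calculate in rational cohomology. Write $\phi^*a=1\times f^*a+\iota\times\theta(a)$ and $\eta=q^*\iota$. Then $f_q^*a=f^*a+\eta\,\theta(a)$, so that
$$v=\sum_d(-1)^d\operatorname{tr}\big(\eta\,\theta\,|\,H^d(M;\mathbb Q)\big). \tag{2.1}$$
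Up to sign this is Knill's trace [11] evaluated on $\eta$. In particular, composing $q$ with a selfmap of $S^k$ of degree $\beta$ multiplies $v$ by $\beta$.

**Proposition 2.1.** *For $i=1,2$ let $(\phi_i,q_i)$ be such data on $M_i$, with the same $k$ and with indices $\ell_i,v_i$. Then*
$$F(z_1,z_2):=\big(\phi_1(q_2(z_2),z_1),\ \phi_2(q_1(z_1),z_2)\big)$$
*has Lefschetz number $\ell_1\ell_2-v_1v_2$.*

*Proof.* For homogeneous $a_i\in H^*(M_i;\mathbb Q)$ we have
$$F^*(a_1a_2)=\big(f_1^*a_1+\eta_2\,\theta_1a_1\big)\big(f_2^*a_2+\eta_1\,\theta_2a_2\big)$$
in $H^*(M_1)\otimes H^*(M_2)$. The two mixed terms shift the bidegree by $\pm(k,-k)$ and contribute nothing to the trace. The first term contributes $\ell_1\ell_2$. Since $\eta_1$ and $\eta_2$ have odd degree, the last term equals $-(\eta_1\theta_1a_1)(\eta_2\theta_2a_2)$. By (2.1) it contributes $-v_1v_2$. ∎

**Corollary 2.1.** *If $\ell_1\ell_2=\beta v_1v_2$ for some integer $\beta$, then $M_1\times M_2$ does not have the f.p.p.*

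Indeed, compose $q_1$ with a map of degree $\beta$ and apply Wecken's theorem to $F$. ∎

## 3. Cyclic words and the Lefschetz polynomial

In this section we prove Theorem 1.2(i). We start with a form of Amitsur's identity [1].

**Lemma 3.1.** *Let $A$ be an endomorphism of a finite dimensional rational vector space $V_1\oplus V_2$. For a word $w$ let $A_w$ be the composite of the blocks of $A$ along the closed path $i_1\to i_2\to\dots\to i_n\to i_1$. Then*
$$\det(1-sA)=\prod_{w\in\mathcal W}\det(1-s^{|w|}A_w)\quad\text{in }\mathbb Q[[s]].$$

*Proof.* The trace of $A^n$ is the sum of the traces of the $A_w$ over all words of length $n$. Each word is a power of a unique primitive word, and a primitive word $w$ has $|w|$ distinct rotations. Hence
$$\sum_{n\ge1}\frac{s^n}{n}\operatorname{tr}A^n=\sum_{w\in\mathcal W}\sum_{e\ge1}\frac{s^{e|w|}}{e}\operatorname{tr}A_w^e .$$
Change the sign and exponentiate. ∎

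To apply this we express Lefschetz polynomials by determinants, as is customary in rational homotopy theory. Every finite dimensional connected graded commutative $\mathbb Q$-algebra $H$ has a free resolution (the bigraded model of [8]). This is a surjective quasi-isomorphism $R\to H$ of the following kind:

- $R$ is the free graded commutative algebra on a space $Z=\bigoplus_{r\ge0,\,d\ge1}Z_{r,d}$, where $Z_{r,d}$ has the parity of $r+d$;
- the differential lowers $r$ by one and preserves $d$;
- $H^d$ is placed in bidegree $(0,d)$.

One builds $R$ by induction on $d$, adjoining at each step finitely many generators which correct the homology in degree $d$. So each complex $R_{*,d}$ is finite dimensional. Homomorphisms of algebras lift to the resolutions, generator by generator.

Let $\psi:R\to R$ lift an endomorphism $f^*$ of $H$, and let $Q\psi$ be the induced map on the space $Z$ of indecomposables. Then
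$$L_\lambda(f)=\sum_{r,d}(-1)^{r+d}\lambda^d\operatorname{tr}(\psi|R_{r,d})=\prod_{r,d}\det\big(1-\lambda^d\,Q\psi\,|\,Z_{r,d}\big)^{(-1)^{r+d+1}}. \tag{3.1}$$
The first equality is Hopf's trace formula for the complexes $R_{*,d}$. For the second, filter $R$ by word length. On the associated graded algebra $\psi$ acts by the symmetric and exterior powers of $Q\psi$, whose traces have the generating functions displayed.

*Proof of Theorem 1.2(i).* Choose resolutions $R_i$ of $H^*(M_i;\mathbb Q)$. Then $R_1\otimes R_2$ resolves the cohomology of the product. Lift $F^*$ to an endomorphism $\Phi$ of $R_1\otimes R_2$. The composite
$$\Phi_{ij}:R_i\subset R_1\otimes R_2\xrightarrow{\ \Phi\ }R_1\otimes R_2\longrightarrow R_j,$$
in which the last map is the augmentation on the other factor, lifts $f_{ij}^*$. So the composite of the $\Phi_{ij}$ along a word $w$ lifts $f_w^*$. Moreover the maps $Q\Phi_{ij}$ are the blocks of $Q\Phi$.

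Apply Lemma 3.1 with $s=\lambda^d$ to each determinant in the expression (3.1) for $L_\lambda(F)$. By (3.1) again, the factors belonging to a fixed $w$ multiply to $L_{\lambda^{|w|}}(f_w)$. The rearrangement is allowed because only finitely many factors differ from $1$ modulo any given power of $\lambda$. ∎

## 4. Relation to the Hurewicz homomorphism

Call a word $w$ *active* if $f_w^*$ is not nilpotent on reduced rational cohomology. In this case let $d(w)>0$ be the least degree in which it is not nilpotent. Both notions are unchanged under rotations and powers of $w$. If $w$ is not active, then $L_\lambda(f_w)=1$.

**Lemma 4.1.** *If $w$ is active and $d(w)$ is odd, then $d(w)\in\operatorname{Odd}(M_i)$ for every letter $i$ occurring in $w$.*

*Proof.* Rotate $w$ so that it begins with $i$, and put $d=d(w)$. The mapping telescope $T$ of $f_w$ is simply connected. Its reduced rational homology vanishes below degree $d$ and is nonzero in degree $d$. By the rational Hurewicz theorem some map $S^d\to T$ is nonzero in rational homology. By compactness it deforms into one of the copies of $M_i$ in $T$. ∎

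**Lemma 4.2.** *Only finitely many $w\in\mathcal W$ are active with $d(w)$ even.*

*Proof.* First we construct some maps. Put $\mu^i_0=id_{M_i}$ and $\mu^i_n=F_i\circ(\mu^1_{n-1}\times\mu^2_{n-1})$. Then
$$\mu^i_n:\prod_{(i_2,\dots,i_{n+1})}M_{i_{n+1}}\longrightarrow M_i$$
preserves base points. On the axis indexed by $(i_2,\dots,i_{n+1})$ it restricts to $f_{ii_2}\circ\dots\circ f_{i_ni_{n+1}}$. Hence, if $w_1,\dots,w_m$ are distinct words of equal length which begin with $i$, there is a map
$$\mu:(M_i)^m\to M_i\quad\text{which restricts to }f_{w_s}\text{ on the }s\text{-th axis.} \tag{4.1}$$

Suppose the lemma is false. Then infinitely many active primitive words have the same first letter $i$ and the same even value $d=d(w)$. Pick $m$ of them, where $md>\dim M_i$. Replace them by powers $w_1,\dots,w_m$ of a common length. These are distinct, because primitive roots are unique. If the length is large, each $f_{w_s}^*$ vanishes in all degrees strictly between $0$ and $d$.

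Take $\mu$ as in (4.1) and put $\mu'=\mu\circ(f_{w_1}\times\dots\times f_{w_m})$. For $a\in H^d(M_i;\mathbb Q)$ all mixed Künneth components of $\mu^*a$ are killed by the product map. Thus
$$\mu'^*a=\sum_s pr_s^*(a_s),\qquad a_s:=(f_{w_s}^*)^2a .$$
A rational vector space is not a finite union of proper subspaces, so we can choose $a$ with all $a_s\ne0$. As $d$ is even, the component of $\mu'^*(a^m)$ in multidegree $(d,\dots,d)$ is $m!\,a_1\otimes\dots\otimes a_m\neq0$. But $a^m=0$ for reasons of dimension, a contradiction. ∎

*Proof of Theorem 1.2(ii).* Every primitive word other than "1" and "2" contains both letters. By Lemma 4.1 and the hypothesis, such a word cannot be active with $d(w)$ odd. By Lemma 4.2 only finitely many elements of $\mathcal W$ are therefore active. So (i) is an identity of polynomials, and we may put $\lambda=1$. ∎

## 5. Sphere bundles over spheres

In this section we prove Theorem 1.3. The following lemma will also be used in section 6.

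**Lemma 5.1.** *Let $p$ be a prime, $Y$ a simply connected finite complex, and $\psi:Y\to Y$ a map whose telescope $Y_\infty$ has uniquely $p$-divisible reduced integral homology. Let $E\to S^r$, $r\ge4$, be a bundle with fibre $Y$ whose clutching class*
$$\gamma\in\pi_{r-1}(\operatorname{Map}(Y,Y),id)$$
*has order a power of $p$. Then some iterate of $\psi$ extends from the fibre to a map $E\to Y$.*

*Proof.* The space $E$ is obtained by attaching $D^r\times Y$ to the fibre along $\gamma$. So $\psi^e$ extends if $\psi^e\circ\gamma$ is nullhomotopic in $\operatorname{Map}(Y,Y)$.

The homotopy groups of $Y_\infty$ are uniquely $p$-divisible, since its homology groups are [9]. Induction over the cells of $Y$ and the five lemma show that the same is true of $\pi_j(\operatorname{Map}(Y,Y_\infty))$ for $j\geq3$, at any base point. Hence $\gamma$ becomes trivial in $\operatorname{Map}(Y,Y_\infty)$. By compactness the nullhomotopy lies in a finite stage of the telescope. ∎

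For $s\in S^k$ let $r_s$ denote the reflection in the hyperplane orthogonal to $s$. If $k$ is odd, then
$$\mu:S^k\times S^k\to S^k,\qquad\mu(s,s')=r_s(s'), \tag{5.1}$$
has bidegree $(\pm2,-1)$.

**Proposition 5.1.** *For every odd $k\ge3$ and every odd prime $p$ there are a closed simply connected manifold $M$ with the f.p.p. and maps $S^k\to M\to S^k$ whose composite has degree a power of $p$.*

*Proof.* Put $r=k+2p-2$. There is an element $\alpha\in\pi_{r-1}(S^k)$ of order $p$ which is detected by the Steenrod power $P^1$ ([16], Chapter XIII). Compose it with the map $S^k\to SO(k+1)$, $s\mapsto r_sr_*$, and let $E\to S^r$ be the smooth $S^k$-bundle with this clutching function.

Then $H^*(E)=\Lambda(x,y)$ with $|x|=k$ and $|y|=r$. By (5.1) the $r$-cell of $E$ is attached to the fibre by $\alpha$ followed by a map of degree $\pm2$. So $P^1x$ is a nonzero multiple of $y$ mod $p$. By Lemma 5.1 there is a map $E\to S^k$ whose degree on the fibre is a power of $p$.

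Let $n=k+p-1$. This number is odd and at least $5$, and $\dim E=2n$. Put $M=E\,\#\,\mathbb CP^n$, the sum being formed away from a fibre. That fibre and the composite $M\to E\to S^k$ give the required maps.

It remains to verify the f.p.p. Let $f$ be a selfmap of $M$ and let $u$ generate $H^2(M)$. Then $f^*x=ax$, $f^*y=by$ and $f^*u=cu$ for some integers $a,b,c$. The relation $xy=\pm u^n$ and the operation $P^1$ give
$$ab=c^n,\qquad a\equiv b \pmod p .$$
Moreover $L(f)=\Sigma-(a+b)$, where $\Sigma=1+c+\dots+c^n$. We distinguish four cases.

- If $c=0$, then $a\equiv b\equiv0$ and $L(f)\equiv1\pmod p$.
- If $c\ge1$, then $|a+b|\le c^n+1<\Sigma$.
- If $c=-1$, then $\{a,b\}=\{1,-1\}$, which contradicts $a\equiv b\pmod p$.
- If $c\le-2$, put $C=|c|^n$. Then $|\Sigma|=C-(C+1)/(|c|+1)$ lies strictly between $C/2$ and $C-1$. But $ab=-C$, so $|a+b|$ either equals $C-1$ or is smaller than $C/2$.

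Thus $L(f)\neq0$ for every $f$. ∎

*Proof of Theorem 1.3.* Theorem 1.2(ii) shows that (b) implies (a).

For the converse we use Bredon's device [2] of splitting an odd sphere off a product by means of coprime degrees. Suppose $k\in\operatorname{Odd}(N)$. Choose $j_N:S^k\to N$ and an integral class on $N$ which pulls back nontrivially. Since $k$ is odd, a nonzero multiple of this class is induced by a map $q_N:N\to S^k$ ([15], Chapter V). So $m:=\deg(q_Nj_N)\neq0$.

Choose an odd prime $p\nmid m$. Let $M$ and the maps $j_M,q_M$ be as in Proposition 5.1, with $\deg(q_Mj_M)=p^e$. Put
$$\Psi=\mu\circ(q_N\times q_M):N\times M\to S^k .$$
Let $J:S^k\to N\times M$ have the components $j_N$ and $j_M$, precomposed with maps of degrees $\beta$ and $\beta'$. Then $\deg(\Psi J)=\pm2m\beta-p^e\beta'$, which equals $1$ for suitable $\beta,\beta'$. It follows that $L(J\Psi)=L(\Psi J)=0$, so (a) fails. ∎

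*Proof of 1.8.* Odd dimensional closed manifolds have $L(id)=0$. In dimensions $2$ and $4$ the odd homology vanishes. In dimension $6$ only $H_3$ needs attention. If $H_3(N;\mathbb Q)\ne0$, then $N$ has a connected summand $S^3\times S^3$ by Wall's splitting theorem ([17], Theorem 1). Then $S^3$ is a retract of $N$, and $N$ lacks the f.p.p.

Now let $N=SU(3)\,\#\,\mathbb CP^4$. A selfmap multiplies the generators of degrees $3,5,2$ by integers $a,b,c$. The operation $Sq^2:H^3\to H^5$ is an isomorphism, so $a\equiv b \pmod 2$. Hence $L=1+c+c^2+c^3+c^4-a-b$ is odd, and $N$ has the f.p.p. The subgroup $SU(2)$ shows that $3\in\operatorname{Odd}(N)$. ∎

## 6. $SU(3)$-bundles over $\mathbb CP^2$

We now construct the manifold of Example 1.9 and prove Theorem 1.1.

Let $G=SU(3)$. It has cells in dimensions $0,3,5,8$ and the rational homotopy type of $S^3\times S^5$. In particular $\pi_j(G)$ is finite for $j>5$. The subgroup $SO(3)$ acts on $G$ by conjugation, which yields a homomorphism
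$$\mathbb Z=\pi_3(SO(3))\longrightarrow\pi_3(\operatorname{Map}(G,G),id). \tag{6.1}$$
Conjugation fixes the unit, so (6.1) factors through $\pi_3$ of the space of based maps. That group is finite, since it is built from subquotients of $\pi_6(G)$, $\pi_8(G)$ and $\pi_{11}(G)$. Hence there is an integer $\nu$, prime to $3$, whose image under (6.1) has order a power of $3$.

Let $\xi$ be the complexification of the oriented $3$-plane bundle over $S^4$ with clutching class $\nu$. The class $\varepsilon=c_2(\xi)$ is $\pm4\nu$ times a generator, so it is nonzero mod $3$. Let $E'\to S^4$ be the bundle of special unitary automorphisms of the fibres of $\xi$. It is a bundle of groups $G$, and its clutching class is the image of $\nu$ under (6.1).

Let $E\to\mathbb CP^2$ be the pullback of $E'$ under a smooth map $\mathbb CP^2\to S^4$ of degree one. Then $E$ is a closed simply connected $12$-manifold.

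**Lemma 6.1.** *We have $H^*(E)=\mathbb Z[u]/(u^3)\otimes\Lambda(x,y)$, where $u$ comes from $H^2(\mathbb CP^2)$ and $x\in H^3$, $y\in H^5$ come from $E'$. Moreover*
$$Sq^2x=y\pmod 2,\qquad P^1x=\pm u^2x,\quad P^1y=\pm u^2y\pmod 3 .$$

*Proof.* The pullback of $\xi$ to $E'$ has a tautological automorphism. Its mapping torus is an $SU(3)$-bundle $\zeta$ over $S^1\times E'$. Let $\tau$ generate $H^1(S^1)$ and define $x,y$ by
$$c_2(\zeta)=\varepsilon+\tau x,\qquad c_3(\zeta)=\tau y .$$
On a fibre these classes are the suspensions of the universal Chern classes, so they generate $H^*(G)$. The Leray–Hirsch theorem now gives the cohomology of $E'$ and of $E$. In particular restriction to the fibre is an isomorphism
$$H^d(E')\cong H^d(G)\qquad\text{for }d=3,5, \tag{6.2}$$
with integer or mod $2$ coefficients. So the relation $Sq^2x=y$, which holds in $G$, holds in $E'$.

Now compute mod $3$ with Chern roots $t_1,t_2,t_3$ of sum zero. We have $\sum t_i^2=-2c_2\equiv c_2$ and $\sum t_i^4=2c_2^2$. Since $P^1t_i=t_i^3$, this gives $P^1c_2=c_2^2$ and $P^1c_3=c_2c_3$. Applying these identities to $\zeta$ we obtain $P^1x=2\varepsilon x$ and $P^1y=\varepsilon y$. Finally, $\varepsilon$ pulls back to $\pm u^2$ mod $3$. ∎

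Any endomorphism of the ring $H^*(E)$ has the form
$$u\mapsto tu,\qquad x\mapsto ax,\qquad y\mapsto by+b'ux. \tag{6.3}$$
It is triangular in the monomial basis, and its alternating trace is
$$(1+t+t^2)(1-a)(1-b). \tag{6.4}$$

Put $M:=E\,\#\,\mathbb HP^3$ and let $\pi:M\to E$ be the collapse map.

**Proposition 6.1.** *The manifold $M$ has the f.p.p.*

*Proof.* The ring $H^*(M)$ is generated by $u,x,y$ and a class $h$ of degree $4$ coming from $\mathbb HP^3$. They satisfy $hu=hx=hy=0$ and $h^3=\pm u^2xy$, and $P^1h=\pm h^2$ mod $3$.

A selfmap $f$ of $M$ acts on $u,x,y$ as in (6.3), and $f^*h=ch+c'u^2$ for some integers $c,c'$. So $f^*$ preserves the subring $\pi^*H^*(E)$. On the quotient group, which has the basis $h,h^2$, it acts by $c$ and $c^2$. Therefore
$$L(f)=(1+t+t^2)(1-a)(1-b)+c+c^2,\qquad c^3=t^2ab. \tag{6.5}$$
Compatibility of $f^*$ with $Sq^2x$, $P^1x$, $P^1y$ and $P^1h$ gives, in this order,
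$$a\equiv b\ \ (2),\qquad a\equiv at^2\ \ (3),\qquad b\equiv bt^2\ \ (3),\qquad c\equiv c^2\ \ (3). \tag{6.6}$$
In the last two calculations the terms involving $b'$ and $c'$ vanish because $u^3=0$. Assume now that $L(f)=0$. Note that $1+t+t^2>0$.

*Case $c=0$.* Then $a=1$ or $b=1$. By (6.6), both $a$ and $b$ are odd and $t^2\equiv1\pmod3$. Hence $t^2ab\neq0$, which contradicts (6.5).

*Case $c\ne0$.* By (6.6) we have $c\neq-1$, so $c+c^2>0$ and therefore $(1-a)(1-b)<0$. Also $ab\ne0$ by (6.5). Thus one of $a,b$ is an integer $A\ge2$, and the other is $-A'$ with $A'\ge1$. In particular $c<0$ and $|c|^3=t^2AA'$. Using $1+t+t^2\ge\frac34t^2$ and $(A-1)(A'+1)>\frac12AA'$, we find
$$c^2-|c|=(1+t+t^2)(A-1)(A'+1)>\tfrac38|c|^3 .$$
This says $3c^2-8|c|+8<0$, which has no real solution.

So $L(f)\ne0$ for every $f$. ∎

Next we construct the maps to which section 2 will be applied.

**Lemma 6.2.** *There are a power $n$ of $3$, an integer $m\neq0$, and maps*
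$$g_1,g_2:E\to E,\qquad q:E\to S^5,\qquad S^5\times E\to E,\ \ (s,e)\mapsto s\cdot e,$$
*such that $*\cdot e=e$ and $q^*\iota=ny$, and which act on cohomology as follows:*

| | $u$ | $x$ | $y$ |
|---|---|---|---|
| $g_1^*$ | $0$ | $nx$ | $ny$ |
| $g_2^*$ | $u$ | $0$ | $2y$ |
| action | $u$ | $x$ | $y+m\iota$ |

*Moreover the images of $g_1$ and $g_2$ miss a common open disc.*

*Proof.* The cube map of $G$ multiplies $x$ and $y$ by $3$, so its telescope satisfies the hypothesis of Lemma 5.1 for $p=3$. By our choice of $\nu$, some power map $U\mapsto U^n$, with $n$ a power of $3$, extends to a map $E'\to G$. Let $\rho:E\to G$ be its composite with $E\to E'$. By (6.2), $\rho$ pulls the generators of $H^*(G)$ back to $nx$ and $ny$. Define $g_1$ to be $\rho$ followed by the inclusion of a fibre. Define $q$ to be $\rho$ followed by the projection $G\to G/SU(2)=S^5$, with $S^5$ suitably oriented.

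The selfmap $U\mapsto UU^T$ of $G$ commutes with conjugation by $SO(3)$. So it defines fibre-preserving selfmaps of $E'$ and of $E$. Let $g_2$ be the latter. On $G$, complex conjugation acts on the primitive classes $(x,y)$ by $(1,-1)$, and inversion acts by $(-1,-1)$. Thus transposition acts by $(-1,1)$, and $U\mapsto UU^T$ acts by $(0,2)$. Now (6.2) gives the second row.

The image of $g_1$ lies in one fibre. In each fibre the image of $g_2$ consists of symmetric matrices. So the union of the two images is a proper closed subset of $E$.

Finally let $\mathcal S$ be the group of sections of $E'$. Evaluation at the base point is a fibration $\mathcal S\to G$ with fibre $\Omega^4G$. As $\pi_8(G)$ is finite, the map $\pi_5(\mathcal S)\to\pi_5(G)$ has finite cokernel. Hence there is a based map $S^5\to\mathcal S$ whose composite to $G$ pulls $y$ back to $m\iota$ with $m\neq0$.

Fibrewise multiplication by these sections defines maps $S^5\times E'\to E'$ and $S^5\times E\to E$ over the respective bases. The groups $H^3(S^5\times E')$ and $H^5(S^5\times E')$ have the bases $x$ and $y,\iota$. Restricting to the two axes gives the third row. ∎

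*Proof of Theorem 1.1.* In view of Proposition 6.1 it remains to treat $M\times M$.

Form the connected sum inside the disc of Lemma 6.2. Then each $g_i$ lifts to a map $\hat g_i:E\to M$ with $\pi\hat g_i=g_i$. For an integer $K\ge2$ define
$$\phi_i:S^5\times M\to M,\qquad\phi_i(s,z)=\hat g_i\big(s\cdot g_i^{K-1}(\pi z)\big),$$
and take $q_1=q_2=q\pi$. Let $\ell_i,v_i$ be the indices of Definition 2.1.

The Lefschetz number of a composite is invariant under cyclic permutation. Therefore $\ell_i$ and $\ell_i+v_i$ are the Lefschetz numbers of the selfmaps
$$g_i^K\qquad\text{and}\qquad e\mapsto g_i\big(q(e)\cdot g_i^{K-1}(e)\big)$$
of $E$. By Lemma 6.2 the coefficients $(t,a,b)$ of (6.3) for these maps are
$$\begin{aligned}
i=1:&\quad(0,\ n^K,\ n^K)&&\text{and}\quad(0,\ n^K,\ n^K+mn^2),\\
i=2:&\quad(1,\ 0,\ 2^K)&&\text{and}\quad(1,\ 0,\ 2^K+2mn).
\end{aligned}$$
From (6.4) we obtain
$$\ell_1=(1-n^K)^2,\qquad v_1=-(1-n^K)\,mn^2,\qquad\ell_2=3(1-2^K),\qquad v_2=-6mn .$$
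Consequently, for every integer $\beta$,
$$\ell_1\ell_2-\beta v_1v_2=3(1-n^K)\Big[(1-n^K)(1-2^K)-\beta\cdot2m^2n^3\Big]. \tag{6.7}$$

Write $2m^2n^3=2^jm'$ with $m'$ odd. Since $n$ is odd, we can choose $K\ge2$ such that
$$n^K\equiv1\pmod{2^j}\qquad\text{and}\qquad 2^K\equiv1\pmod{m'}.$$
Then $2m^2n^3$ divides $(1-n^K)(1-2^K)$, so (6.7) vanishes for some integer $\beta$. By Corollary 2.1, $M\times M$ has a selfmap without fixed points. ∎

## References

[1] S. A. Amitsur, *On the characteristic polynomial of a sum of matrices*, Linear and Multilinear Algebra 8 (1980), 177–182.

[2] G. E. Bredon, *Some examples for the fixed point property*, Pacific J. Math. 38 (1971), 571–575.

[3] R. F. Brown, *The Lefschetz Fixed Point Theorem*, Scott, Foresman and Co., 1971.

[4] R. F. Brown, *The fixed point property and Cartesian products*, Amer. Math. Monthly 89 (1982), 654–678.

[5] A. Dold, *The fixed point index of fibre-preserving maps*, Invent. Math. 25 (1974), 281–297.

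[6] E. Fadell, *Recent results in the fixed point theory of continuous maps*, Bull. Amer. Math. Soc. 76 (1970), 10–29.

[7] D. L. Gonçalves and U. Koschorke, *Nielsen coincidence theory of fibre-preserving maps and Dold's fixed point index*, Topol. Methods Nonlinear Anal. 33 (2009), 85–103.

[8] S. Halperin and J. Stasheff, *Obstructions to homotopy equivalences*, Adv. Math. 32 (1979), 233–279.

[9] P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.

[10] S. Y. Husseini, *The products of manifolds with the f.p.p. need not have the f.p.p.*, Amer. J. Math. 99 (1977), 919–931.

[11] R. J. Knill, *On the homology of a fixed point set*, Bull. Amer. Math. Soc. 77 (1971), 184–190.

[12] K. Kuratowski, *Problème 49*, Fund. Math. 15 (1930), 356.

[13] S. Kwasik and F. Sun, *Manifolds with the fixed point property and their squares*, arXiv preprint, 2016.

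[14] W. Lopez, *An example in the fixed point theory of polyhedra*, Bull. Amer. Math. Soc. 73 (1967), 922–924.

[15] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[16] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, Princeton, 1962.

[17] C. T. C. Wall, *Classification problems in differential topology V. On certain 6-manifolds*, Invent. Math. 1 (1966), 355–374.
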